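\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}

\title[The ship wave problem for a submerged body]{Unique solvability and exceptional speeds in the ship wave problem for a submerged body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Neumann--Kelvin problem describes the steady waves made by a body moving under the surface of deep water. We prove, in two and three dimensions, that it is uniquely solvable at every speed if the body is fore-and-aft symmetric and narrows monotonically towards its ends. The solution obeys a bound that is uniform in the speed. In both dimensions we also construct smooth bodies, diffeomorphic to a ball, for which uniqueness and solvability fail.
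\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boundary value problem}
Let $d=2$ or $3$. Points of the half-space $\R^d_+$ are written $X=(x,y,z)$, where $z>0$ is the depth and $y$ is absent if $d=2$. The free surface is $\Gamma=\{z=0\}$. A \emph{body} is a bounded open set $B$ with smooth boundary $S$ such that $\overline B\subset\R^d_+$ and the water domain $\Omega=\R^d_+\setminus\overline B$ is connected. It may have several components. By $n=(n_1,\dots,n_d)$ we mean the unit normal pointing out of $\Omega$.

Suppose that $B$ moves steadily in the direction of increasing $x$. In the linear theory the velocity potential $u$ solves the Neumann--Kelvin problem
\begin{align}
\Delta u&=0\quad\text{in }\Omega,\label{p1}\\
\partial_n u&=f\quad\text{on }S,\label{p2}\\
u_{xx}-\nu u_z&=0\quad\text{on }\Gamma.\label{p3}
\end{align}
Here $\nu>0$ is the acceleration of gravity divided by the square of the speed. We take $f\in H^{-1/2}(S)$ and require $u$ to be real, of class $H^1$ near $S$, and smooth up to $\Gamma$. Waves are allowed behind the body but not ahead of it:
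\begin{equation}\label{rad}
\int_{\Omega\cap\{t<x<t+1\}}|\nabla u|^2\,dX\quad\text{is bounded in $t$ and tends to $0$ as }t\to+\infty .
\end{equation}
As shown in Section 2, this condition selects exactly the potentials generated by the classical Kelvin sources. We call $\nu$ \emph{exceptional} if \eqref{p1}--\eqref{rad} with $f=0$ has a non-constant solution.

The mathematical study of this problem began with Kochin \cite{Ko}, who proved solvability for small and for large $\nu$. Vainberg and Maz'ya \cite{VM,MV} obtained unique solvability outside a discrete set of values of $\nu$; see also \cite[Part 2]{KMV}. This leaves the question whether that set is empty. Livshits and Maz'ya \cite{LM} proved that it is empty for the circular cylinder. We know of no such result for another prescribed smooth shape at arbitrary submergence, even for the sphere.

Related plane problems have been treated for semisubmerged cylinders \cite{KuM} and in water of finite depth, in particular for horizontal beams \cite{Mo,PP,Pi}. Examples of non-uniqueness are known for several surface-piercing cylinders \cite{KuMo}. For submerged plane configurations there is numerical evidence of non-uniqueness \cite{MM}, but we know of no proof.

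Our starting point is the paper of Kamotski and Maz'ya \cite{KaM}, who estimate the solution of the time-harmonic problem at all frequencies under geometrical conditions on the body. There, conservation of energy shows that a solution of the homogeneous problem carries no waves, and integral identities can then be applied in the whole of $\Omega$. In \eqref{p1}--\eqref{rad} no conservation law removes the waves behind the body. For this reason the identities of \cite{VM,MV} give uniqueness only among solutions of finite energy.

\subsection{Description of the main results}
Let $J(x,y,z)=(-x,y,z)$. We use two assumptions, the first of which is Condition 1 of \cite{KaM}.

\medskip
\noindent\textbf{Condition 1.} $x\,n_1\le0$ on $S$.

\medskip
\noindent\textbf{Condition 2.} $JB=B$.

\medskip
\noindent Both hold for every convex body symmetric about the plane $x=0$, since then $(JX-X)\cdot n\ge0$ on $S$. Thus they cover spheres, and ellipses and ellipsoids moving along a principal axis. They also admit many non-convex bodies, and several bodies moving abreast. There is no restriction on the depth of submergence.

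\begin{theorem}\label{T1}
Let $d=2$ or $3$ and let Conditions 1 and 2 hold. For every $\nu>0$ and $f\in H^{-1/2}(S)$, problem \eqref{p1}--\eqref{rad} has a solution, unique up to an additive constant. For every $R>0$,
\begin{equation}\label{est}
\|\nabla u\|_{L_2(\Omega\cap\{|X|<R\})}\le C\,\|f\|_{H^{-1/2}(S)},
\end{equation}
where $C$ depends on the body and on $R$, but not on $\nu$.

Moreover, there is $\delta>0$ such that the same conclusions hold for every body, symmetric or not, that coincides with $B$ outside the $\delta$-neighbourhood of $S$.
\end{theorem}

For general bodies the answer is negative, and Condition 1 cannot be omitted.

\begin{theorem}\label{T2}
Let $d=2$ or $3$ and $\nu>0$. There is a body, diffeomorphic to a ball and satisfying Condition 2, for which $\nu$ is exceptional. For this body and this $\nu$, the problem has no solution for some $f\in C^\infty(S)$.
\end{theorem}

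The plane example has the shape of the letter U. The three-dimensional one is a dumbbell of revolution moving along its axis. The constant in \eqref{est} is not explicit, and we do not know whether a convex body far from symmetric can have an exceptional speed.

\subsection{Plan of the paper}
Section 2 describes solutions at infinity. Section 3 contains the main observation: for a symmetric body, reciprocity forces the boundary term of the energy identity on the plane $x=0$ to vanish. One can then work in the upstream half of the water, where there are no waves. In Section 4 the problem is reduced to an operator equation that depends continuously on $\nu\in[0,\infty]$ and on the obstacle. Sections 5 and 6 deal with the examples, and Section 7 completes the proofs. The letters $c,C$ denote positive constants that may change from line to line.

\section{Behaviour of solutions at infinity}

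Let $\xi=(\xi_1,\eta)$ be dual to $(x,y)$, and $r=|\xi|$. If $d=2$, we put $\eta=0$ and omit integration in $\eta$. The zeros of $\nu r-\xi_1^2$ other than $\xi=0$ are $\xi_1=\pm\alpha$, $r=k$, where
\[
k=\tfrac12\big(\nu+\sqrt{\nu^2+4\eta^2}\big),\qquad \alpha=\sqrt{\nu k},\qquad k(k-\nu)=\eta^2 .
\]
Kelvin's source is $G=G_\infty+H_\nu$, where $G_\infty$ is the Neumann Green function of $-\Delta$ in $\R^d_+$ and
\begin{gather}
H_\nu(X,X')=(2\pi)^{1-d}\int \frac{m_\nu(\xi)}{r}\,e^{i\xi\cdot(x-x',\,y-y')-r(z+z')}\,d\xi,\label{H}\\
m_\nu(\xi)=\frac{\xi_1^2}{\nu r-\xi_1^2-i0\sgn\xi_1}.\notag
\end{gather}
Thus the path of integration in $\xi_1$ passes above both poles. The function $H_\nu$ is real and harmonic in each variable, $G$ satisfies \eqref{p3}, and
\begin{equation}\label{rec}
H_\nu(X,X')=H_\nu(JX',JX).
\end{equation}
For $s>0$ put
\[
\kappa=\sqrt{s^2+\eta^2},\qquad \kappa^2+i\nu s=\rho e^{i\vartheta},\qquad e_s(z)=\sin(sz+\vartheta),
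\]
with $\rho>0$. The facts in the next lemma are classical; we derive them in the form that we need.

\begin{lemma}\label{LG}
{\rm(i)} All derivatives of $H_\nu$ of positive order are continuous in $(\nu,X,X')$ for $\nu\in[0,\infty]$ and $z+z'>0$, if we put $m_0=-1$ and $m_\infty=0$.

{\rm(ii)} For $t=x-x'\ne0$, the Fourier transform of $G$ in $y-y'$ equals
\begin{equation}\label{modes}
\frac1\pi\int_0^\infty e^{-\kappa|t|}e_s(z)e_s(z')\frac{ds}{\kappa}
+\mathbf 1_{\{t<0\}}\frac{2\alpha\sin\alpha|t|}{2k-\nu}\,e^{-k(z+z')}.
\end{equation}
If $d=2$, this holds after at least one differentiation.
\end{lemma}

\begin{proof}
(i) In polar coordinates $\xi=r\omega$ we have $m_\nu=r/(\nu\omega_1^{-2}-r)$. For $X,X'$ in a compact set, the path of integration in $r$ may be turned to the ray $\arg r=\gamma\sgn\omega_1$ with a small fixed $\gamma>0$. On this ray $|m_\nu|\le1/\sin\gamma$ and the exponential still decays, so dominated convergence applies.

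(ii) The transform of $G$ in all horizontal variables is
\[
\frac1{2r}\Big(e^{-r|z-z'|}+\frac{\nu r+\xi_1^2}{\nu r-\xi_1^2}\,e^{-r(z+z')}\Big).
\]
We may assume $z\ne z'$. Continue $r$, with $\operatorname{Re}r>0$, to the $\xi_1$-plane cut along $\pm i[|\eta|,\infty)$. The only poles are $\pm\alpha$. For $t>0$ wrap the path around the upper cut. On its right side $\xi_1=i\kappa$, $r=is$, and the fraction equals $-e^{-2i\vartheta}$; on its left side the values of $r$ and of the fraction are conjugate. Since $d\kappa/s=ds/\kappa$, we obtain
\[
\frac1{2\pi}\int_0^\infty e^{-\kappa t}\big(\cos s(z-z')-\cos(s(z+z')+2\vartheta)\big)\frac{ds}\kappa ,
\]
which is the first term of \eqref{modes}. For $t<0$ the lower cut gives the same term. The residues $\mp\alpha/(2k-\nu)$ of $m_\nu/r$ at $\pm\alpha$ give the second.
\end{proof}

Let $\Sigma=\{(y,z):z>0\}$. For a function $\mu$ on $\Sigma$ we denote by $\tilde\mu$ its unitary Fourier transform in $y$, and put
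\[
\mu^\sharp(s,\eta)=\int_0^\infty\tilde\mu(\eta,z)\,e_s(z)\,dz .
\]

\begin{lemma}\label{Ldec}
Let $g\in C_0^\infty(\R^d_+)$ and $u=Gg=\int G(\cdot,X')g(X')\,dX'$. Then $u$ satisfies \eqref{rad}. If $\int g\,dX=0$ then, after adding a constant to $u$, we have for every multi-index $\beta$
\begin{equation}\label{dec}
\|\partial^\beta u(x,\cdot)\|_{L_2(\Sigma)}\le
\begin{cases}C_\beta(1+x)^{-|\beta|-1/2},&x\ge0,\\ C_\beta,&x\le0.\end{cases}
\end{equation}
The same bounds hold for the traces on $z=0$.
\end{lemma}

\begin{proof}
Let $|x|\le x_0$ on the support of $g$. The contribution of the second term in \eqref{modes} vanishes for $x>x_0$. It decays exponentially in $\eta$ and $z$, uniformly in $x$, and so do its derivatives. The first term contributes
\[
\int_0^\infty b(x,s,\eta)e_s(z)\,ds,\qquad
b=\frac1{\pi\kappa}\int e^{-\kappa|x-x'|}g^\sharp(x',s,\eta)\,dx' .
\]
This is the sum of a sine and a cosine transform of bounded multiples of $b$. Its norm in $L_2(\Sigma)$ is therefore at most $C\|b\|_{L_2(ds\,d\eta)}$, and differentiation in $y$ or $z$ costs a factor at most $\kappa$.

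The function $g^\sharp$ decreases rapidly in $\kappa$. So $\kappa b$ and $\partial_x^jb$, $j\ge1$, are bounded and rapidly decreasing, uniformly in $x$. For $x>x_0$ and $j\ge0$,
\[
|\partial_x^jb|\le C\kappa^{j-1}e^{-\kappa(x-x_0)} .
\]
This proves \eqref{rad}. If $\int g=0$, the bounds for $b$ and the last inequality gain a factor $\kappa$, because the gradient of $e^{-\kappa|x-x'|-i\eta y'}e_s(z')$ in $X'$ is $O(\kappa e^{-\kappa|x-x'|})$. Integration in $s$ and $\eta$ gives \eqref{dec}. For the traces use $\|w\|_{L_2(\partial\Sigma)}^2\le2\|w\|_{L_2(\Sigma)}\|w_z\|_{L_2(\Sigma)}$.
\end{proof}

\begin{lemma}\label{Lliou}
A function $v$ that is harmonic in $\R^d_+$, smooth up to $\Gamma$, and satisfies \eqref{p3} and \eqref{rad} is constant.
\end{lemma}

\begin{proof}
Let $w$ be a first horizontal derivative of $v$, convolved in the horizontal variables with a $C_0^\infty$ function. By \eqref{rad} and the Laplace equation, $w$ and all its derivatives are bounded, and their norms in $L_2(\Sigma)$ are bounded in $x$ and tend to $0$ as $x\to+\infty$. The bounded harmonic function $w_{xx}-\nu w_z$ vanishes on $\Gamma$, hence everywhere. Thus $\partial_x^4w=\nu^2w_{zz}$, that is,
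\[
\big(\partial_x^2-\nu(k-\nu)\big)w_1=0,\qquad w_1=(\partial_x^2+\alpha^2)\tilde w .
\]
The function $\|w_1(x,\cdot)\|^2$ is convex and bounded on $\R$ and tends to $0$ at $+\infty$, so $w_1=0$. Then $\|\tilde w_x\|^2+\|\alpha\tilde w\|^2$ is independent of $x$, hence zero. It follows that $v$ is a linear function of $z$, and by \eqref{p3} it is constant.
\end{proof}

Let $u$ solve \eqref{p1}--\eqref{rad}, let $\chi\in C_0^\infty(\R^d_+)$ equal $1$ near $\overline B$, and put $g=-\Delta((1-\chi)u)$. Then $\int g=\int_Sf$, and Lemma \ref{Lliou} gives $(1-\chi)u=Gg+\mathrm{const}$. Hence \emph{if $\int_Sf=0$, we may normalise $u$ so that \eqref{dec} holds outside a compact set}. We always do so.

\begin{rem}
For $d=2$ one usually requires $\nabla u$ to be bounded at infinity and to tend to $0$ as $x\to+\infty$. The proof of Lemma \ref{Lliou}, applied for each fixed $z$, works under this condition too. So the two classes of solutions coincide.
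\end{rem}

\section{Identities in the upstream half of the water}

Let $\Omega_+$, $\Gamma_+$, $S_+$ be the parts of $\Omega$, $\Gamma$, $S$ where $x>0$, and let $\nabla'$ be the gradient in $(y,z)$. Put
\[
[v,w]_t=\int_{\Omega\cap\{x=t\}}vw\,dy\,dz-\frac1\nu\int_{\Gamma\cap\{x=t\}}vw\,dy .
\]
For $d=2$ the last integral means the value at $(t,0)$.

\begin{lemma}\label{Len}
Let Condition 2 hold and let $u$ solve \eqref{p1}--\eqref{rad} with $f=0$. Then
\begin{equation}\label{en}
\int_{\Omega_+}|\nabla u|^2=\frac1\nu\int_{\Gamma_+}u_x^2 .
\end{equation}
\end{lemma}

\begin{proof}
The functions $u$ and $v=u\circ J$ are smooth in $\overline\Omega$ and satisfy \eqref{p1}--\eqref{p3} with $f=0$. On $\Gamma$ we have $\nu(u_zv-uv_z)=(u_xv-uv_x)_x$. By Green's formula, therefore,
\[
[u_x,v]_t-[u,v_x]_t
\]
does not depend on $t$. As $t\to+\infty$, the norms of $u$ and $u_x$ in \eqref{dec} tend to zero, while those of $v$ and $v_x$ stay bounded. So this expression is zero. On the plane $x=0$ we have $v=u$ and $v_x=-u_x$, whence
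\[
[u_x,u]_0=0 .
\]
Now multiply \eqref{p1} by $u$, integrate over $\Omega\cap\{0<x<t\}$, and use \eqref{p3}:
\[
\int_{\Omega\cap\{0<x<t\}}|\nabla u|^2-\frac1\nu\int_{\Gamma\cap\{0<x<t\}}u_x^2=[u_x,u]_t-[u_x,u]_0 .
\]
Letting $t\to+\infty$ we obtain \eqref{en}.
\end{proof}

Pairing a solution with a solution for the reversed stream is a classical device; see, for example, \cite{Mo}. We combine \eqref{en} with the multiplier $xu_x$, which is used on the whole of $\Omega$ in \cite{VM} and \cite[Section 4]{KaM}.

\begin{theorem}\label{Tun}
Under Conditions 1 and 2 no $\nu>0$ is exceptional.
\end{theorem}

\begin{proof}
Let $u$ solve the homogeneous problem. We integrate the identity
\[
\operatorname{div}(2xu_x\nabla u)-\partial_x\big(x|\nabla u|^2\big)=u_x^2-|\nabla'u|^2
\]
over $\Omega_+$. The plane $x=0$ contributes nothing, and by \eqref{dec} neither does infinity. The contribution of the free surface is
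\[
-\int_{\Gamma_+}2xu_xu_z=-\frac1\nu\int_{\Gamma_+}x\,(u_x^2)_x=\frac1\nu\int_{\Gamma_+}u_x^2 .
\]
Hence
\[
\int_{\Omega_+}\big(u_x^2-|\nabla'u|^2\big)=\frac1\nu\int_{\Gamma_+}u_x^2-\int_{S_+}xn_1|\nabla u|^2 .
\]
Subtracting this from \eqref{en} gives
\[
2\int_{\Omega_+}|\nabla'u|^2=\int_{S_+}xn_1|\nabla u|^2\le0 .
\]
So $\nabla'u=0$ in $\Omega_+$. Since $u(x,\cdot)\in L_2(\Sigma)$, we get $u=0$ for large $x$, and by analyticity $u=0$ in $\Omega$.
\end{proof}

\section{Reduction to an operator equation}

Conditions 1 and 2 are not assumed in this section. Fix closed boxes $K_0\subset\operatorname{int}K$ and $K\subset\R^d_+$, both symmetric under $J$. All obstacles will lie in the interior of $K_0$.

In $L_2(\R^d_+;\R^d)$, with scalar product $(\cdot,\cdot)$, let $\Pi$ be the projection onto the orthogonal complement of all square integrable gradients. Fields in $\ran\Pi$ are solenoidal. For a compact set $E\subset K_0$ put
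\[
\HH(E)=\{j\in\ran\Pi:\ j\text{ is a gradient in }\R^d_+\setminus E\},\qquad\HH=\HH(K_0).
\]
A field is a gradient in an open set exactly when it is orthogonal to all solenoidal $C_0^\infty$ fields there. So $\HH(E)$ is closed; let $P_E$ be the orthogonal projection onto it.

Clearly $\Pi p\in\HH(E)$ if $p$ is supported in $E$. For a body $B$, every $j\in\HH(\overline B)$ has this form: extend its potential into $B$ as an $H^1$ function $\varphi$ and take $p=j-\nabla\varphi$. Similarly, every $j\in\HH$ equals $\Pi p$ with
\begin{equation}\label{pj}
p=j-\nabla\big((1-\chi)\varphi\big),\qquad\operatorname{supp}p\subset K,\qquad\|p\|\le C\|j\|.
\end{equation}
Here $\varphi$ is the potential of $j$ outside $K_0$, with mean zero on $K\setminus K_0$, and $\chi$ is a cut-off function supported in $K$ and equal to $1$ near $K_0$.

For $p$ supported in $K$ and $j=\Pi p$ put
\[
u_p=\int\nabla_{X'}G(\cdot,X')\cdot p(X')\,dX',\qquad
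h_j=\int\nabla_{X'}H_\nu(\cdot,X')\cdot p(X')\,dX' .
\]
If $\Pi p=0$, then $p$ is the gradient of a function supported in $K$, and the second integral vanishes because $H_\nu$ is harmonic. Thus $h_j$ depends only on $j$. The part of $u_p$ coming from $G_\infty$ has gradient $(I-\Pi)p$, so
\begin{equation}\label{up}
\nabla u_p=p-j+\nabla h_j .
\end{equation}
By the mean value property, radial mollification of $p$ does not change $u_p$ away from $K$. So $u_p$ satisfies \eqref{p3} and \eqref{rad}, by Lemma \ref{Ldec}. The same is true of $G(\cdot,X')$ away from $X'$.

Define an operator $C_\nu$ on $\HH$ by
\[
(C_\nu j,j')=\int\nabla h_j\cdot p'\,dX,\qquad j'=\Pi p',\quad\operatorname{supp}p'\subset K .
\]
Again the choice of $p'$ does not matter. By \eqref{pj} and Lemma \ref{LG}(i), $C_\nu$ is compact and depends continuously in norm on $\nu\in[0,\infty]$. By \eqref{H}, $C_\infty=0$ and $C_0\le0$. Finally, put
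\[
T_\nu(E)=I-P_EC_\nu P_E .
\]

\begin{lemma}\label{Lop}
A number $\nu>0$ is exceptional for $B$ if and only if $T=T_\nu(\overline B)$ is not invertible. If $T$ is invertible, the problem is solvable for every $f\in H^{-1/2}(S)$, and \eqref{est} holds with the constant $C(B,R)(1+\|T^{-1}\|)$.
\end{lemma}

\begin{proof}
Let $V$ be a solenoidal $L_2$ field with compact support in $\R^d_+$, and let $j\in\HH(\overline B)$. Testing with $\Pi p'$, $p'\in L_2(B)$, we see that
\begin{equation}\label{equiv}
Tj=-P_{\overline B}V\quad\Longleftrightarrow\quad\nabla h_j-j=V\ \text{ in }B .
\end{equation}
The field $\nabla h_j-j$ is solenoidal in $\R^d_+$. If $j=\Pi p$ with $p\in L_2(B)$, it equals $\nabla u_p$ in $\Omega$. So \eqref{equiv} implies that $u_p$ solves the problem with $f=V\cdot n$.

Suppose that $Tj=0$, $j\ne0$. Then $j\in\HH(\overline B)$ and $u_p$ solves the homogeneous problem. If $u_p$ were constant in $\Omega$, then $j=\nabla h_j$ would be a gradient in all of $\R^d_+$, which is impossible.

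Conversely, let $u$ solve the homogeneous problem. Extend it into $B$ as an $H^1$ function and put $p=\mathbf 1_B\nabla u$, $j=\Pi p$. Then $\Delta u=\operatorname{div}p$, so $u-u_p$ is constant by Lemma \ref{Lliou}. By \eqref{up} and \eqref{equiv}, $Tj=0$. If $j=0$, then \eqref{up} shows that $\nabla u=0$ in $\Omega$. As $T-I$ is compact, the first assertion follows.

Let $T$ be invertible. By subtracting multiples of $G(\cdot,X_i)$, with one point $X_i$ in each component of $B$, we may assume that $f$ has mean zero on every component of $S$. Solving Neumann problems in $B$ and in an outer collar of $S$, we find a field $V$ as above with $V\cdot n=f$ and $\|V\|\le C\|f\|_{H^{-1/2}(S)}$. Now take $j=-T^{-1}P_{\overline B}V$. By Lemma \ref{LG}(i), the local bounds for $\nabla G(\cdot,X_i)$ and for the map $j\mapsto\nabla h_j$ are uniform in $\nu$. This gives the estimate.
\end{proof}

\begin{lemma}\label{Lst}
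Let $E_m$ be compact sets containing $E$ and lying in its closed $1/m$-neighbourhood. Then $T_\nu(E_m)\to T_\nu(E)$ in norm, uniformly in $\nu\in[0,\infty]$. If $E=\overline B$ for a body $B$, the assumption $E_m\supset E$ may be replaced by
\[
E_m\supset E_m^-=\{X\in B:\operatorname{dist}(X,S)\ge1/m\}.
\]
\end{lemma}

\begin{proof}
Let $E_m^+$ be the closed $1/m$-neighbourhood of $E$. The description of gradients by test fields gives $\bigcap\HH(E_m^+)=\HH(E)$. If $E=\overline B$, then $\bigcup\HH(E_m^-)$ is dense in $\HH(E)=\Pi L_2(B)$. In either case $P_{E_m}$ lies between two sequences of projections that converge strongly to $P_E$, so $P_{E_m}\to P_E$ strongly. It remains to note that the $C_\nu$ form a compact set of compact operators.
\end{proof}

\section{Exceptional speeds in two dimensions}

Let $d=2$. We work with the stream function. Let $\VV$ be the space of functions on $\R^2_+$ with finite norm $\|\psi\|^2=\int|\nabla\psi|^2+\int_\Gamma\psi^2$, and put
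\[
Q_\nu(\psi)=\int_{\R^2_+}|\nabla\psi|^2-\nu\int_\Gamma\psi^2 .
\]
Quadratic forms and their bilinear forms are denoted by the same letter. We use John's decomposition \cite{Jo}, as in \cite[Section 5]{KaM}:
\[
\psi=\Theta+a(x)e^{-\nu z},\qquad a=a_\psi=2\nu\int_0^\infty\psi e^{-\nu z}dz .
\]
The map $\psi\mapsto a$ is bounded from $\VV$ to $H^1(\R)$ and continuous in $\nu$. Since $\int_0^\infty\Theta e^{-\nu z}dz=0$, we have $\Theta(x,0)=-\int_0^\infty\Theta_ze^{-\nu z}dz$, and hence $\nu\Theta(x,0)^2\le\frac12\int_0^\infty\Theta_z^2\,dz$. The same two identities remove the cross terms in $Q_\nu$. Thus
\begin{equation}\label{john}
Q_\nu(\psi)=Q_\nu(\Theta)+\frac1{2\nu}\int_\R(a'^2-\nu^2a^2)\,dx,\qquad Q_\nu(\Theta)\ge c\|\Theta\|^2 .
\end{equation}

Take the function equal to $e^{-2z}\cos(5\pi x/9)$ for $|x|<0.9$ and to zero elsewhere. Since $5\pi/9<2$, the form $Q_2$ is negative on it. Cutting it off at a large depth $D_0$, we fix a function $\psi_1\in\VV$, even in $x$, with
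\[
Q_2(\psi_1)<0,\qquad\operatorname{supp}\psi_1\subset[-0.9,0.9]\times[0,D_0].
\]

\begin{theorem}\label{T2d}
Let $D$ be sufficiently large. Suppose that $B$ is connected and satisfies Condition 2, and that $\overline B$ lies in $[-1,1]\times(0,2D]$, does not meet $[-0.9,0.9]\times[0,D_0]$, and contains the segments $\{x=\pm1,\ e^{-2D}\le z\le D\}$. Then some $\nu\in(1,2)$ is exceptional.
\end{theorem}

\begin{proof}
1. Let $\VV_B$ consist of the functions in $\VV$ that are constant on $B$. The words even and odd refer to $x$. For $1\le\nu\le2$ put
\[
\mathfrak q_\nu(\psi)=Q_\nu(\Theta)+\frac1{2\nu}\int_\R\big(a'^2+\nu^2\sgn(|x|-1)\,a^2\big)dx .
\]
This is a coercive form plus a compact one, so it is coercive on any closed subspace on which it is strictly positive.

One such subspace consists of the odd functions. Indeed, if $a(0)=0$, the part of the last integral over $(0,\infty)$ is at least $\nu(1+\cot\nu)a(1)^2$, and $\cot\nu>-1$. If also $a(1)=0$, it is positive unless $a=0$, because $\nu<\pi$. Therefore
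\[
\lambda(\nu)=\min\{\mathfrak q_\nu(\psi):\ \psi\in\VV_B\text{ odd},\ a_\psi(1)=1\}
\]
is attained at some $\psi_o$ and is continuous in $\nu$. On the even functions in $\VV_B$ consider the form
\[
\mathfrak r_\nu(\psi)=\mathfrak q_\nu(\psi)-\lambda(\nu)\,a_\psi(1)^2 .
\]

2. We show that $\mathfrak r_\nu$ is degenerate for some $\nu$. Since $1<\pi/2$, the form $\mathfrak r_1$ is coercive on the hyperplane $a_\psi(1)=0$. So its second min--max value is positive.

Let $\nu=2$. The odd function $\psi_o$ vanishes on $B$, so its component $\Theta$ satisfies $\Theta(1,z)=-e^{-2z}$ on $I=(e^{-2D},D)$. By orthogonality and the trace theorem for $\Theta e^{-z}\in H^1(\R^2_+)$,
\[
\int_Ie^{-4z}dz=\int_{(0,\infty)\setminus I}\Theta(1,z)e^{-2z}dz\le Ce^{-D}\|\Theta\| .
\]
Thus $\lambda(2)\ge c\|\Theta\|^2\ge ce^{2D}$. Here and in the next display the constants do not depend on $B$ or $D$.

Let $\chi\in C_0^\infty(\R)$ be even, non-negative and equal to $1$ on $[-1,1]$, and let $\psi_2=\chi(x)\chi(z/(2D))$. Then $\psi_1,\psi_2\in\VV_B$, $\|\psi_2\|^2\le CD$, $a_{\psi_2}(1)\ge1$ and $a_{\psi_1}(1)=0$. Hence
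\[
\mathfrak r_2(\psi_1)=Q_2(\psi_1)<0,\qquad|\mathfrak r_2(\psi_1,\psi_2)|\le C\sqrt D,\qquad\mathfrak r_2(\psi_2)\le CD-ce^{2D}.
\]
For large $D$ the form $\mathfrak r_2$ is negative definite on the span of $\psi_1$ and $\psi_2$. By continuity, the second min--max value of $\mathfrak r_\nu$ vanishes at some $\nu\in(1,2)$. The essential spectrum is positive, so $\mathfrak r_\nu$ has a non-zero element $\psi_e$ in its kernel.

3. Put $\tau=a_{\psi_e}(1)$, $\psi=\psi_e-\tau\psi_o\ne0$ and $a=a_\psi$. Then $a(1)=0$. For odd $\varphi\in\VV_B$ we have $\mathfrak q_\nu(\psi_o,\varphi)=\lambda a_\varphi(1)$. Splitting a test function into its even and odd parts, we find
\begin{equation}\label{weak}
\mathfrak q_\nu(\psi,\varphi)=\lambda\tau\,a_\varphi(-1),\qquad\varphi\in\VV_B .
\end{equation}
Test functions $b(x)e^{-\nu z}$ show that $a''=\nu^2a$ for $|x|>1$. So $a=0$ for $x\ge1$, and $a=a(-1)e^{\nu(x+1)}$ for $x\le-1$.

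For $x<-1$ replace $a$ by the solution of
\[
\hat a''+\nu^2\hat a=0,\qquad\hat a(-1)=a(-1),\qquad\hat a'(-1)=\nu a(-1)-2\nu\lambda\tau,
\]
leaving $\Theta$ unchanged. Call the resulting function $\hat\psi$. It is non-zero because $\psi$ is, and it is constant on $B$. Integrating by parts on $(-\infty,-1)$ and using \eqref{john} and \eqref{weak}, we get
\[
Q_\nu(\hat\psi,\varphi)=\Big(\lambda\tau-\frac{a(-1)}2+\frac{\hat a'(-1)}{2\nu}\Big)a_\varphi(-1)=0
\]
for all $\varphi\in\VV_B$ with bounded support.

Thus $\hat\psi$ is harmonic in $\Omega$, $\hat\psi_z+\nu\hat\psi=0$ on $\Gamma$, and $\int_S\partial_n\hat\psi=0$. In particular $\hat\psi$ is not constant. The equations $u_x=\hat\psi_z$, $u_z=-\hat\psi_x$ define a single-valued function that satisfies \eqref{p1}--\eqref{p3} with $f=0$. Its gradient is an $L_2$ field plus a bounded multiple of $e^{-\nu z}$ supported in $x\le-1$, so \eqref{rad} holds.
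\end{proof}

\section{Two discs in three dimensions}

In this section $d=3$, $\nu=1$ and $\ell=3\pi/4$. Let $\mathcal D_R\subset\Sigma$ be the closed disc of radius $R$ centred at $(0,R+1/R)$. Every compact subset of $\Sigma$ lies inside $\mathcal D_R$ for large $R$. We study $T_1(E)$ for the pair of discs
\[
E=\{x=\pm\ell,\ (y,z)\in\mathcal D_R\}.
\]

Let $M_R$ be the space of real functions in $H^{1/2}(\R^2)$ supported in $\mathcal D_R$. Smooth functions supported in the open disc are dense in it. For $j\in\HH(E)$ write $-j=\nabla\varphi$ outside $E$, and let $\mu_\pm\in M_R$ be the jumps of $\varphi$ across $x=\pm\ell$ in the direction of increasing $x$. The map $j\mapsto(\mu_+,\mu_-)$ is an isomorphism of $\HH(E)$ onto $M_R\times M_R$. It is injective because $\ran\Pi$ contains no gradients. It is surjective because we can apply $-\Pi$ to the pointwise gradient of a piecewise $H^1$ function with given jumps.

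Let $j'$ have jumps $\mu'_\pm$ and let $p'$ be given by \eqref{pj}. Integration by parts gives $\int V\cdot p'=\sum_\pm\int_{x=\pm\ell}V_1\mu'_\pm$ for solenoidal $V$. Consequently $u=\varphi+h_j$ is, up to a constant, the double layer potential with kernel $\partial_{x'}G$ and densities $\mu_\pm$, and
\[
(T_1(E)j,j')=(j-\nabla h_j,p')=-\sum_\pm\int_{x=\pm\ell}u_x\,\mu'_\pm .
\]

Let $\FF$ be the real Hilbert space of functions $F(s,\eta)$, $s>0$, $\eta\in\R$, with $F(s,-\eta)=\overline{F(s,\eta)}$ and scalar product
\[
\langle F,F'\rangle=\frac1\pi\iint\kappa\,F\,\overline{F'}\,ds\,d\eta .
\]
The map $\mu\mapsto\mu^\sharp$ is bounded from $M_R$ to $\FF$. Put
\[
b_\mu(\eta)=\int_0^\infty\tilde\mu\,e^{-kz}dz,\qquad\sigma(\eta)=-\frac{2\alpha^3\sin2\alpha\ell}{2k-1}.
\]
Note that $\sigma(0)=2$ and $|\sigma(\eta)|\le C(1+|\eta|)^{1/2}$. Differentiating \eqref{modes} twice in $t$, we obtain, first for smooth densities and then by continuity,
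\begin{multline}\label{Tdisc}
(T_1(E)j,j')=\langle\mu_+^\sharp,\mu_+'^\sharp\rangle+\langle\mu_-^\sharp,\mu_-'^\sharp\rangle
+\langle e^{-2\kappa\ell}\mu_-^\sharp,\mu_+'^\sharp\rangle\\
+\langle e^{-2\kappa\ell}\mu_+^\sharp,\mu_-'^\sharp\rangle+\int\sigma\,b_{\mu_+}\overline{b_{\mu'_-}}\,d\eta .
\end{multline}
The last term is the action on the rear disc of the waves made by the front one.

\begin{lemma}\label{Lsharp}
The map $\mu\mapsto\mu^\sharp$ is an isomorphism of $M_R$ onto a closed subspace of $\FF$. The orthogonal projections $P_R$ onto these subspaces tend strongly to $I$ as $R\to\infty$. Moreover,
\begin{equation}\label{amp}
b_\mu(\eta)=\frac{2k-1}{\pi k}\int_0^\infty\mu^\sharp(s,\eta)\,\frac s\rho\,ds ,
\end{equation}
and for each $\ve>0$ the right-hand side defines a bounded operator from $\FF$ to $L_2(\{|\eta|>\ve\},|\sigma|\,d\eta)$.
\end{lemma}

\begin{proof}
Let $L=\eta^2-\partial_z^2-\partial_z$ and $L^*=\eta^2-\partial_z^2+\partial_z$. Since $\rho e_s=L^*\sin sz$, the function $\rho\mu^\sharp$ is the sine transform of $L\tilde\mu$. If $\mu^\sharp=0$, then $L\tilde\mu=0$, and so $\mu=0$ because its support is compact. By \eqref{Tdisc} with $\mu_-=\mu'_-=0$, the form $\|\mu^\sharp\|^2$ is a coercive form on $M_R$ plus a compact one. Being strictly positive, it is coercive. This is the first assertion.

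Let $F\in\FF$ be orthogonal to $\mu^\sharp$ for all $\mu\in C_0^\infty(\Sigma)$. Then for almost every $\eta\ne0$ the function
\[
\phi(z)=\int_0^\infty\kappa\rho^{-1}F(s,\eta)\sin sz\,ds
\]
satisfies $L^*\phi=0$ for $z>0$. It belongs to $H^1_0(0,\infty)$, since $\rho\ge\kappa^2$. The solutions of $L^*\phi=0$ are spanned by $e^{kz}$ and $e^{-(k-1)z}$, so $\phi=0$ and $F=0$. Hence the functions $\mu^\sharp$ are dense in $\FF$, and $P_R\to I$.

The boundedness of the operator in \eqref{amp} follows from Cauchy's inequality and
\[
\int_0^\infty\frac{s^2\,ds}{\kappa\rho^2}\le\int_0^\infty\frac{ds}{\kappa^3}=\frac1{\eta^2}.
\]
So it suffices to prove \eqref{amp} for smooth $\mu$ and $\eta\ne0$. We have
\[
L^*\big(e^{-(k-1)z}-e^{-kz}\big)=2ke^{-kz},\qquad\rho^2=(s^2+k^2)\big(s^2+(k-1)^2\big).
\]
Parseval's formula for the sine transform now gives
\[
2k\,b_\mu=\frac2\pi\int_0^\infty\rho\mu^\sharp\Big(\frac s{s^2+(k-1)^2}-\frac s{s^2+k^2}\Big)ds ,
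\]
which is \eqref{amp}.
\end{proof}

From now on we identify $\mu$ with $\mu^\sharp$, so that $M_R\subset\FF$. Define bounded self-adjoint operators $\Lambda_\pm$ on $M_R$ by
\[
\langle\Lambda_+\mu,\mu\rangle=\|e^{-\kappa\ell}\mu\|^2,\qquad
\langle\Lambda_-\mu,\mu\rangle=\|e^{-\kappa\ell}\mu\|^2+\int\sigma|b_\mu|^2d\eta .
\]
They describe the influence of one disc on the other, upstream and downstream respectively. The next lemma says that a round trip between large discs can amplify a disturbance.

\begin{lemma}\label{Lgain}
For large $R$ there is $g\in M_R$ with
\[
\langle\Lambda_-\Lambda_+g,\Lambda_+g\rangle>\langle\Lambda_+g,g\rangle .
\]
\end{lemma}

\begin{proof}
We have $\Lambda_+=ZZ^*$, where $Z=P_Re^{-\kappa\ell}:\FF\to M_R$. It is enough to find $\Phi\in\FF$ with $\langle\Lambda_-Z\Phi,Z\Phi\rangle>\|\Phi\|^2$. Indeed, projecting $\Phi$ onto the closure of $\ran Z^*$ does not change $Z\Phi$ or increase $\|\Phi\|$, and we can then approximate $\Phi$ by $Z^*g$.

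Let $\ve$ be so small that $\sigma\ge1$ for $|\eta|\le2\ve$. Let $F=1/\ve$ on the set $\{\ve<s<2\ve,\ \ve<|\eta|<2\ve\}$ and $F=0$ elsewhere. Take $\Phi=e^{\kappa\ell}F$, so that $Z\Phi=P_RF\to F$. In the form of $\Lambda_-$ we discard the non-negative integral over $|\eta|\le\ve$ and pass to the limit by Lemma \ref{Lsharp}:
\[
\liminf_{R\to\infty}\,\langle\Lambda_-Z\Phi,Z\Phi\rangle-\|\Phi\|^2
\ge\int\sigma|b_F|^2d\eta-\frac2\pi\iint\kappa\sinh(2\kappa\ell)F^2\,ds\,d\eta .
\]
Here $b_F$ is defined by \eqref{amp} with $F$ in place of $\mu^\sharp$. As $\ve\to0$, we have $k\to1$ and $s/\rho\to1$ uniformly on the support of $F$. So $b_F\to1/\pi$ uniformly for $\ve<|\eta|<2\ve$, and the first integral is at least $c\ve$. The second is $O(\ve^2)$. It remains to fix a small $\ve$.
\end{proof}

Fix such an $R$, and boxes $K_0,K$ around $E$. Define a self-adjoint involution of $\HH$ by $(\JJ j)(X)=-J\,j(JX)$, and put $P_+=(I+\JJ)/2$. By \eqref{rec}, $C_\nu^*=\JJ C_\nu\JJ$. Hence $\JJ T_\nu(E')$ is self-adjoint whenever $JE'=E'$. On $\HH(E)$ the involution interchanges $\mu_+$ and $\mu_-$.

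\begin{lemma}\label{LW}
There is a closed subspace $W\subset\HH$ such that
\[
(\JJ T_1(E)w,w)\ge c\|w\|^2,\qquad w\in W,
\]
and $P_+:W\to\ran P_+$ is surjective with one-dimensional kernel.
\end{lemma}

\begin{proof}
By \eqref{Tdisc}, the form of $\JJ T_1(E)$ on $\HH(E)$ is
\[
\mathfrak a(\mu_+,\mu_-)=2\langle\mu_+,\mu_-\rangle+\langle\Lambda_-\mu_+,\mu_+\rangle+\langle\Lambda_+\mu_-,\mu_-\rangle .
\]
By Lemma \ref{Lgain}, its value $\gamma$ at $w_0=(\Lambda_+g,-g)$ is positive. Since $\Lambda_+\ge0$, for $\tau\in\R$, $\mu\in M_R$ and $\delta>0$ we have
\[
\mathfrak a\big(\tau w_0+(\delta\mu,\mu)\big)\ge\gamma\tau^2+2\delta\tau\langle\Lambda_-\Lambda_+g-g,\mu\rangle+\big(2\delta-\delta^2\|\Lambda_-\|\big)\|\mu\|^2 .
\]
For a small fixed $\delta$ this is at least $c(\tau^2+\|\mu\|^2)$. In particular, $w_0$ is not of the form $(\delta\mu,\mu)$.

Let $W$ be the sum of $\R w_0$, the subspace $\{(\delta\mu,\mu)\}$, and $\ran P_+\cap\HH(E)^\perp$. On the last summand $\JJ T_1(E)$ is the identity, so the inequality holds on $W$. Finally, $P_+$ maps the sum of the last two summands bijectively onto $\ran P_+$.
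\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{Tun} and Lemma \ref{Lop}, the operator $T_\nu(\overline B)$ is invertible for $0<\nu<\infty$. It is also invertible for $\nu=\infty$ and $\nu=0$, because $C_\infty=0$ and $C_0\le0$. Since it is continuous on the compact interval $[0,\infty]$, its inverse is uniformly bounded. By Lemma \ref{Lst}, the same is true for every body that coincides with $B$ outside a sufficiently small neighbourhood of $S$. All the assertions now follow from Lemma \ref{Lop}.
\end{proof}

For the second theorem we need a standard consequence of the homotopy invariance of the index of a pair of projections; compare \cite{ASS}.

\begin{lemma}\label{Lind}
Let $A_t$, $0\le t\le1$, be a norm continuous family of self-adjoint operators on $\HH$ such that $A_0=\JJ$ and $A_t-\JJ$ is compact. Suppose that the form of $A_1$ is strictly positive on a closed subspace $W$ and that $P_+:W\to\ran P_+$ is Fredholm of index $1$. Then some $A_t$ is not invertible.
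\end{lemma}

\begin{proof}
Suppose that all $A_t$ are invertible, and let $\mathcal E_t$ be the spectral projection of $A_t$ for $(0,\infty)$. By the Riesz integral formula, $\mathcal E_t$ is norm continuous and $\mathcal E_t-P_+$ is compact. So $P_+:\ran\mathcal E_t\to\ran P_+$ is Fredholm, and its index is independent of $t$, hence zero.

The operator $P_+\mathcal E_1:W\to\ran P_+$ is a compact perturbation of $P_+|_W$, so it has index $1$. Therefore $\mathcal E_1:W\to\ran\mathcal E_1$ has index $1$, and $\mathcal E_1w=0$ for some non-zero $w\in W$. But then $(A_1w,w)\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Dilating the body by a factor $a$ divides its exceptional values by $a$. So it suffices to find, in each dimension, one body of the required kind that has an exceptional value. For $d=2$ we take a smooth U-shaped body satisfying the assumptions of Theorem \ref{T2d}.

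Let $d=3$, and let $E$ and $W$ be as in Lemma \ref{LW}. Let $E'$ be the union of $E$ and the segment joining the centres of the two discs. A segment in $\R^3$ is removable for functions with square integrable gradient. Hence $\HH(E')=\HH(E)$ and $T_1(E')=T_1(E)$.

Choose a smooth body of revolution $B$ about the line of this segment, diffeomorphic to a ball and symmetric under $J$, which contains $E'$ and lies in a small neighbourhood of it. If the neighbourhood is small enough, then by Lemmas \ref{Lst} and \ref{LW} the form of $\JJ T_1(\overline B)$ is strictly positive on $W$. Apply Lemma \ref{Lind} to $A_t=\JJ T_{1/t}(\overline B)$. It shows that $T_\nu(\overline B)$ is not invertible for some $\nu\in[1,\infty)$, and by Lemma \ref{Lop} this $\nu$ is exceptional.

It remains to prove non-solvability, in either dimension. Let $u_0$ be a non-constant solution of the homogeneous problem, and $v=u_0\circ J$. Suppose that $u$ solves the problem with a smooth $f$ of mean zero. By \eqref{dec}, $[u_x,v]_t-[u,v_x]_t\to0$ both as $t\to+\infty$, where $u$ decays, and as $t\to-\infty$, where $v$ decays. Green's formula in $\Omega$ then gives
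\[
\int_Sfv=0 .
\]
By uniqueness for the Cauchy problem, $v$ is not constant on $S$. So the problem has no solution when $f$ is $v|_S$ minus its mean value.
\end{proof}

\begin{rem}
If the segment is omitted, the same proof gives an exceptional speed for two equal thin spheroids moving one behind the other. By Theorem \ref{T1}, neither of them has an exceptional speed when it moves alone.
\end{rem}

\end{document}
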